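\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MaxCSP}{\textsc{Max\ CSP}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\unc}{uncut}
\DeclareMathOperator{\df}{def}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Beating One Half for Linearly Representable\\ Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a polynomial time $(1/2+\delta)$-approximation, for an
  absolute constant $\delta>0$, for maximizing any nonnegative function
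  that is a weighted sum of rank functions of complex subspace
  arrangements plus a modular function.  This class is closed under
  addition and contains hypergraph cuts, coverage and facility location
  objectives, minimum cuts in directed networks, and the ranks of all
  matroids representable in characteristic zero.  For general submodular
  functions the ratio $1/2$ is optimal, both with a value oracle and for
  functions given by circuits.  Our algorithm needs only value queries.
  We show that whenever double greedy does no better than about $1/2$ on
  a function in the class, solving a Max Cut instance formed from its
  second differences gives a nearly optimal set.  We also show that
  beating $2/3$ on the class takes exponentially many queries.
\end{abstract}

\section{Introduction}

Let $U$ be a set of $n$ elements.  A function $f:2^U\to\R$ is
\emph{submodular} if the gain $f(S\cup\{x\})-f(S)$ from a new element $x$
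can only decrease as $S$ grows.  We study the problem of maximizing a
nonnegative submodular function over all subsets of $U$.  It includes Max
Cut, its directed and hypergraph versions, and profit maximization in
facility location.  We write $\OPT$ for the maximum, and call a randomized
algorithm an $\alpha$-approximation if the expected value of its output is
at least $\alpha\cdot\OPT$.

When $f$ is available only through a value oracle, the problem is
settled.  Feige, Mirrokni and Vondr\'ak \cite{FMV} proved that a ratio of
$1/2+\epsilon$ takes exponentially many queries, even if $f$ is
\emph{symmetric}, meaning that $f(S)=f(\overline S)$ for all $S$.  The
\emph{double greedy} algorithm of Buchbinder, Feldman, Naor and Schwartz
\cite{BFNS} achieves $1/2$.

For explicitly given functions, \cite{FMV} proved NP-hardness at
$3/4+\epsilon$.  Austrin \cite{Austrin} proved Unique Games-hardness at
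$0.695$, and at $0.739$ for symmetric functions.  He asked how well
explicit submodular functions can be approximated, and doubted that his
gadgets could approach $1/2$.  Dobzinski and Vondr\'ak \cite{DV} then
showed that for functions given by circuits, $1/2$ cannot be beaten unless
$\mathrm{NP}=\mathrm{RP}$.  Their circuits evaluate the hard functions of
the oracle model, with the hidden optimum encoded as the solution of a
formula.

This leaves open whether $1/2$ is the right answer for the functions that
motivate the problem, which are built from graphs, set systems, networks
and matrices.  Semidefinite programming does better for some individual
families, such as Max Cut \cite{GW} and Max Set Splitting \cite{AE}.  One
can also do better when $f$ is partly monotone \cite{MF}, or when a random
set is a poor solution \cite{LLV}.  But we know of no earlier algorithm
that beats $1/2$ for a sum of linear matroid ranks minus a cost, or for the
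value of a maximum flow from $S$ to $\overline S$ in a directed network.
The monotone problem with a cardinality constraint gives no reason for
optimism, since there the oracle threshold $1-1/e$ is already the
NP-hardness threshold for coverage functions \cite{Feige}.

\subsection{Our Results}

We show that one algorithm beats $1/2$ on all of these families at once.

\begin{definition}
  An \emph{arrangement} is a family $(V_x)_{x\in U}$ of subspaces of a
  finite-dimensional complex vector space.  Its \emph{rank function} is
  $r(S)=\dim V_S$, where $V_S=\sum_{x\in S}V_x$.  A function $f$ is
  \emph{representable} if $f=c\cdot r+\ell$ for such an $r$, a rational
  $c>0$, and a modular function $\ell(S)=\ell_0+\sum_{x\in S}\ell_x$ with
  rational coefficients of either sign.
\end{definition}

There is no bound on the dimensions.  Representable functions are
submodular, and Section~\ref{sec:examples} explains why they include the
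examples above.

\begin{theorem}
  \label{thm:main}
  There is an absolute constant $\delta>0$ and a randomized polynomial
  time $(1/2+\delta)$-approximation algorithm for maximizing a nonnegative
  representable function.  The algorithm accesses the function only by
  value queries.
\end{theorem}

The theorem follows from a stronger statement: the representable functions
on which double greedy performs worst can be maximized almost exactly.
Throughout, double greedy is run on a uniformly random ordering of $U$.

\begin{theorem}
  \label{thm:dichotomy}
  There is a randomized value oracle algorithm, running in time polynomial
  in $n$ and $1/\epsilon$, with the following guarantee.  If $f$ is
  nonnegative and representable, and double greedy has expected value at
  most $(1/2+\epsilon)\OPT$ on $f$, then the algorithm has expected value
  at least $(1-O(\epsilon^{1/48}))\OPT$.
\end{theorem}

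The class is nevertheless much harder than Max Cut.

\begin{theorem}
  \label{thm:lower}
  For every fixed $\epsilon>0$, a $(2/3+\epsilon)$-approximation for
  nonnegative symmetric representable functions needs $2^{\Omega(n)}$
  value queries.
\end{theorem}

Theorem~\ref{thm:main} applies to every instance of the problem
$\MaxCSP^+(f)$ of \cite{Austrin} when the local function $f$ is
representable, and $\delta$ does not depend on the arity of $f$.  Hence
reductions built from representable gadgets cannot prove hardness
approaching $1/2$, unless the problem reduced from has an efficient
randomized algorithm.

Our $\delta$ is effective but very small, and we do not determine the best
ratio for the class.  We also leave open whether Theorem~\ref{thm:main}
extends to finite fields, to entropy functions, or to sums of arbitrary
submodular functions of bounded arity.

\subsection{Our Approach}

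The algorithm of Theorem~\ref{thm:dichotomy} is short.  It forms a graph
$H$ on $U$ in which the edge $xy$ has weight
$$
\E\big[f(T\cup\{x\})+f(T\cup\{y\})-f(T)-f(T\cup\{x,y\})\big]
$$
for a random set $T$.  It then runs the Goemans--Williamson algorithm on
$H$ and returns the better side of the cut.  On the hard functions of
\cite{FMV} the graph $H$ is essentially uniform and says nothing about the
optimum.  We must show that a representable function cannot hide its
optimum in this way.  The proof has three steps.

The first step uses only submodularity.  Fix an optimal set $A$, and
consider random sets with density $p$ in $A$ and density $q$ outside.  If
double greedy is tight, then for $p\ge q$ the function behaves on these
sets like the cut function of a bipartite graph with sides $A$ and
$\overline A$.  Li, Liu and Vondr\'ak \cite{LLV} combined the slack in the
analysis of double greedy with the Cauchy--Schwarz inequality to control
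the point $p=q=1/2$.  We use their idea along the whole run.

The second step shows that a good set and its complement are both nearly
optimal, so that we may pass to $f(S)+f(\overline S)$.  It rests on a rank
inequality for subspaces, of the kind studied in \cite{DFZ,Kinser}.

The third step is the main one.  After some trimming, the arrangement is
close to a union of two direct sum decompositions of its ambient space.  We
can then choose an inner product in which the orthogonal projections $P_x$
onto the subspaces add up to nearly $2I$.  Such changes of basis go back to
Barthe \cite{Barthe} and Forster \cite{Forster}, and Dvir and Hu \cite{DH}
used them to bound the dimension of arrangements.  We use one to define a
graph $K_{xy}=\tr(P_xP_y)$, and to split each $\dim(V_x\cap V_T)$ into
monotone functions of $T$, one for each edge $xy$.  A projection argument
shows that the function of $xy$ is typically near $K_{xy}$ if $y\in T$ and
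near zero if not.  Monotonicity rules out cancellation between edges, so
$K$ must show up in $H$.  The inner product appears only in the analysis.

\subsection{Organization}

Section~\ref{sec:notation} fixes notation and gives examples.  The three
steps occupy Sections~\ref{sec:greedy}, \ref{sec:symmetric}
and~\ref{sec:graph}.  Section~\ref{sec:bounds} proves the three theorems.
A known scaling lemma is proved in Appendix~\ref{sec:scaling}.

\section{Notation and Background}
\label{sec:notation}

We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\setminus\{x\}$, and $z_+$
for $\max(z,0)$.  All constants in $O(\cdot)$ are absolute.  A \emph{graph}
$K$ assigns a weight $K_{xy}=K_{yx}\ge0$ to each pair of distinct elements
of $U$.  Its total weight, over unordered pairs, is $w(K)$, and the norm
$\|\cdot\|_1$ is also taken over unordered pairs.  We put
$\cut_K(S)=\sum_{x\in S,y\notin S}K_{xy}$ and $\unc_K(S)=w(K)-\cut_K(S)$.

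\subsection{Submodularity and Arrangements}

The \emph{connectivity function} of a submodular $f$ is
$$
\lambda_f(S)=f(S)+f(\overline S)-f(\emptyset)-f(U).
$$
It is nonnegative, symmetric and submodular, and it does not change when a
modular function is added to $f$.

For an arrangement we write $\lambda=\lambda_r$ and $d_x=\dim V_x$.  A
\emph{relation} is a tuple $(v_x)\in\bigoplus_x V_x$ with $\sum_xv_x=0$.
Let $N_S$ be the space of relations supported on $S$.  Its dimension
$\nu(S)=\sum_{x\in S}d_x-r(S)$ is a supermodular function of $S$, and
\begin{equation}
  \label{eq:nullity}
  \lambda(S)=\nu(U)-\nu(S)-\nu(\overline S).
\end{equation}
For $x\notin T$ we put
$$
u_x(T)=\dim(V_x\cap V_T)=\nu(T+x)-\nu(T).
$$
An arrangement is \emph{reduced} if $V_x\subseteq V_{U-x}$ for every $x$.
In that case $\lambda(\{x\})=d_x$.  Replacing every $V_x$ by
$V_x\cap V_{U-x}$ gives a reduced arrangement with the same relations, so
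it changes $r$ only by a modular function.

\subsection{Representable Functions}
\label{sec:examples}

The following constructions are standard.

\begin{lemma}
  \label{lem:closure}
  Nonnegative rational combinations of representable functions are
  representable.  If $f$ is representable on $U+h$, then
  $S\mapsto\min(f(S),f(S+h))$ is representable on $U$.
\end{lemma}

\begin{proof}
  Taking direct sums of arrangements adds their rank functions, which
  gives the first claim.  For the second, let $f=cr+\ell$.  If
  $\ell_h\ge0$ the minimum is $f(S)$.  Otherwise, by taking a direct sum
  of copies of the arrangement, we may assume that $j=-\ell_h/c$ is an
  integer.  Let $W$ be spanned by $j$ generic vectors of $V_h$.  Then
  $\dim(V_S+W)=\min(r(S)+j,\,r(S+h))$ for all $S$, so the minimum equals
  $c\dim(V_S+W)+\ell(S)+\ell_h$.  This is represented by the images of the
  $V_x$ modulo $W$.
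\end{proof}

The indicator of $S\cap T\ne\emptyset$ is a rank function: give all
elements of $T$ the same line.  So weighted coverage functions and facility
location profits are representable.  Taking $T=\{x,y\}$ and subtracting the
indicator of $y\in S$ gives the cut function of an arc from $x$ to $y$.

Call $f$ a \emph{network function} if it arises from a directed cut
function plus a modular function by minimizing over auxiliary elements.  By
Lemma~\ref{lem:closure} these are representable.  They include the maximum
flow from $S$ to $\overline S$ in a directed network with terminal set $U$,
cut functions of hypergraphs, and concave functions of a nonnegative
weighted sum, all with rational data.  Finally, the rank function of a
matroid representable in characteristic zero is representable by
definition.  This covers graphic, regular and transversal matroids and
gammoids.

\subsection{Probability}

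Given a set $A\subseteq U$, let $R_{p,q}$ contain each element of $A$ with
probability $p$ and each other element with probability $q$,
independently.  Let $R_p=R_{p,p}$.  An edge between $A$ and $\overline A$
is cut by $R_{p,q}$ with probability
$$
\beta(p,q)=p+q-2pq .
$$

\begin{definition}
  For a submodular $f$, let $H^p(f)$ be the graph with weights
  $$
  H^p_{xy}(f)=\E\big[f(T+x)+f(T+y)-f(T)-f(T+x+y)\big],\qquad T=R_p-x-y .
  $$
  The \emph{Hessian graph} $H(f)$ is the average of $H^p(f)$ over a
  uniform $p\in[1/3,2/3]$.
\end{definition}

Let $F(p,q)=\E f(R_{p,q})$.  Differentiation gives
\begin{equation}
  \label{eq:derivs}
  \partial_pF(p,q)=\sum_{x\in A}\E\big[f(R_{p,q}+x)-f(R_{p,q}-x)\big],
  \qquad
  \frac{d^2}{dp^2}F(p,p)=-2w(H^p(f)).
\end{equation}
For submodular $f$, the function $F$ is concave in $p$, concave in $q$, and
concave along the diagonal.  Since $\beta$ is affine in each variable,
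subtracting a multiple of $\beta$ preserves the first two properties.

We use two elementary facts about functions on $[0,1]$.

\begin{lemma}
  \label{lem:concave}
  \emph{(a)} If $\phi\ge0$ is concave, then
  $\phi(p)\ge\min(p,1-p)\max\phi$.

  \emph{(b)} Let $\phi$ be differentiable and either concave or convex.  If
  $|\phi-\psi|\le\alpha\le1/64$ and $|\psi''|=O(1)$, then
  $|\phi'-\psi'|=O(\sqrt\alpha)$ on $[1/8,7/8]$.
\end{lemma}

\begin{proof}
  For (a), compare $\phi$ with the chord from a maximum to an endpoint.
  For (b), $\phi'(p)$ lies between the forward and backward difference
  quotients of step $\sqrt\alpha$, and both are
  $\psi'(p)+O(\sqrt\alpha)$.
\end{proof}

\section{When Double Greedy Is Tight}
\label{sec:greedy}

Double greedy \cite{BFNS} maintains sets $X\subseteq Y$, starting from
$\emptyset$ and $U$.  To process an element $x$ it computes
$$
a=(f(X+x)-f(X))_+,\qquad b=(f(Y-x)-f(Y))_+ .
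$$
With probability $a/(a+b)$ it adds $x$ to $X$, and otherwise it removes $x$
from $Y$.  If $a=b=0$ it uses a fair coin.  At the end it returns $X=Y$.

\begin{lemma}
  \label{lem:greedy}
  Let $f\ge0$ be submodular with $\OPT=f(A)=1$, and suppose that double
  greedy has expected value at most $1/2+\epsilon$, where
  $0<\epsilon\le1$.  Then $f(\emptyset)+f(U)\le4\epsilon$, and the function
  $e(p,q)=\E f(R_{p,q})-\beta(p,q)$ satisfies
  \begin{align}
    e(p,q)&\ge-O(\sqrt\epsilon)&&\text{for $p\ge q$},\label{eq:low}\\
    e(1-s,s)&\le O(\sqrt\epsilon)&&\text{for $s\le1/2$},\label{eq:anti}\\
    e(1,q)&\le O(\sqrt\epsilon)&&\text{for all $q$}.\label{eq:edge}
  \end{align}
\end{lemma}

\begin{proof}
  Generate the ordering by giving each element an independent uniform time
  in $[0,1]$.  Let $X_t,Y_t$ be the sets at time $t$, and let
  $O_t=X_t\cup(A\cap Y_t)$.  Put
  $$
  \phi(t)=\tfrac12\E[f(X_t)+f(Y_t)],\qquad\psi(t)=\E f(O_t).
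  $$

  We start with the analysis of \cite{BFNS}.  When $x$ is processed,
  submodularity gives
  \begin{equation}
    \label{eq:marginal}
    -b\le f(S+x)-f(S)\le a\qquad\text{for $X\subseteq S\subseteq Y-x$}.
  \end{equation}
  In particular no value changes if $a=b=0$, and we read the fractions
  below as zero in that case.  In expectation over this step, $f(X)+f(Y)$
  increases by $(a^2+b^2)/(a+b)$, the difference $f(X)-f(Y)$ increases by
  $a-b$, and by \eqref{eq:marginal} $f(O)$ decreases by at most $ab/(a+b)$.
  The step therefore adds at least $(a-b)^2/(2(a+b))$ to $\phi+\psi$.  This
  sum starts at $1+(f(\emptyset)+f(U))/2$ and ends at no more than
  $1+2\epsilon$.  Hence
  $$
  1\le\phi+\psi\le1+2\epsilon,\qquad f(\emptyset)+f(U)\le4\epsilon,\qquad
  \E\sum\frac{(a-b)^2}{a+b}\le4\epsilon,
  $$
  where the sum is over all steps.  Also
  $(a^2+b^2)/(a+b)\ge(a+b)/2$, so $\E\sum(a+b)\le4\phi(1)\le4$.  By
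  Cauchy--Schwarz,
  \begin{equation}
    \label{eq:balance}
    \E\sum|a-b|\le4\sqrt\epsilon .
  \end{equation}
  It follows that $\E f(X_t)$ and $\E f(Y_t)$ are both
  $\phi(t)+O(\sqrt\epsilon)$.

  Next we replace the decisions by fair coins.  Fix $t$, a set $T$, and the
  times of the elements.  Define a hybrid set $S_j$ as follows.  Among the
  elements with time at most $t$, the first $j$ are decided by double greedy
  and the others by independent fair coins.  An element with a later time
  belongs to $S_j$ if it belongs to $T$.  By \eqref{eq:marginal}, the
  expected values of consecutive hybrids differ by at most the expectation
  of
  $$
  \Big|\frac a{a+b}-\frac12\Big|\max(a,b)\le\frac{|a-b|}2
  $$
  at the step where they differ.  Now take $T=\emptyset,U,A$ and use
  \eqref{eq:balance}.  With $s=t/2$ and $F(p,q)=\E f(R_{p,q})$, the numbers
  $\E f(X_t)$, $\E f(Y_t)$ and $\psi(t)$ are within $2\sqrt\epsilon$ of
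  $F(s,s)$, $F(1-s,1-s)$ and $F(1-s,s)$, respectively.

  We now bound $\phi$ from below.  Given the history up to time $t$, each
  $x\in Y_t\setminus X_t$ is processed at rate $1/(1-t)$.  Let $a_x,b_x$ be
  its current values of $a,b$, and put
  $g(t)=\frac1{1-t}\E\sum_x|a_x-b_x|$, summing over these $x$.  Then
  $\int_0^1g\le4\sqrt\epsilon$ by \eqref{eq:balance}.  Submodularity gives
  $$
  \sum_x\max(a_x,b_x)\ge\sum_{x\in A}a_x+\sum_{x\notin A}b_x
  \ge2f(O_t)-f(X_t)-f(Y_t).
  $$
  Since $(a+b)/2=\max(a,b)-|a-b|/2$ and $\psi\ge1-\phi$, we get
  $$
  2\phi'(t)\ge\frac1{1-t}\E\sum_x\frac{a_x+b_x}2
  \ge\frac{2(1-2\phi(t))}{1-t}-\frac{g(t)}2 .
  $$
  Equivalently, the derivative of $(1-2\phi(t))/(1-t)^2$ is at most
  $g(t)/(2(1-t)^2)$.  Integrating gives
  $1-2\phi(t)\le(1-t)^2+2\sqrt\epsilon$, that is,
  $\phi(t)\ge\beta(s,s)-\sqrt\epsilon$.

  As $\beta(s,s)=\beta(1-s,1-s)=1-\beta(1-s,s)$, this proves \eqref{eq:low}
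  on the diagonal, and together with $\psi\le1+2\epsilon-\phi$ it proves
  \eqref{eq:anti}.  The rest is concavity.  From $e(1,0)=0$ and
  $e(1,1)\ge0$ we get $e(1,q)\ge0$, and interpolating between $(q,q)$ and
  $(1,q)$ gives \eqref{eq:low}.  Finally
  $e(1,\frac13)\le2e(\frac23,\frac13)-e(\frac13,\frac13)\le
  O(\sqrt\epsilon)$, and Lemma~\ref{lem:concave}(a) gives \eqref{eq:edge}.
\end{proof}

\section{Reduction to Symmetric Functions}
\label{sec:symmetric}

Lemma~\ref{lem:greedy} concerns only the triangle $p\ge q$.  The following
inequality carries the information across the diagonal.

\begin{lemma}
  \label{lem:rank}
  Let $f$ be representable, and let $A_0,\dots,A_m,B_1,\dots,B_m$ be
  disjoint sets, with $m\ge1$.  Put $A=\bigcup_iA_i$, $B=\bigcup_jB_j$, and
  for $T\subseteq\overline A$ put
  $$
  D(T)=\sum_{i=1}^mf((A\setminus A_i)\cup T)-(m-1)f(A\cup T)-f(A_0\cup T).
  $$
  Let $\tau=\sum_{j=1}^mf(A\cup B_j)-(m-1)f(A)-f(A\cup B)$.  Then
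  $$
  D(B)\le\sum_{j=1}^mD(B_j)+m\tau .
  $$
\end{lemma}

\begin{proof}
  Modular terms cancel, so we may take $f=r$.  Let
  $E=\bigoplus_{i=1}^mV_{A_i}$, with coordinate maps $\pi_i$.  For a
  subspace $M\subseteq E$ let
  $$
  \df(M)=\dim\Big(\big(\textstyle\bigoplus_i\pi_iM\big)\big/M\Big).
  $$
  We have $\df(M+M')\le\df(M)+\df(M')$, because the direct sum of the
  quotients for $M$ and $M'$ maps onto the quotient for $M+M'$.  Adding
  one dimension to $M$ increases $\df(M)$ by at most $m$.

  Let $M(T)=\{v\in E:\sum_iv_i\in V_{A_0\cup T}\}$.  Then
  $$
  \dim M(T)=\sum_{i=1}^mr(A_i)-r(A\cup T)+r(A_0\cup T),\qquad
  \pi_iM(T)=V_{A_i}\cap V_{(A\setminus A_i)\cup T},
  $$
  so $\df(M(T))=D(T)$.  It now suffices to show that $\sum_jM(B_j)$ has
  codimension at most $\tau$ in $M(B)$.

  Let $L$ consist of the $w\in\bigoplus_jV_{B_j}$ with $\sum_jw_j\in V_A$,
  and let $L_0=\bigoplus_j(V_{B_j}\cap V_A)\subseteq L$.  Counting
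  dimensions gives $\dim L-\dim L_0=\tau$.  The space of pairs
  $(v,w)\in E\times L$ with $\sum_iv_i-\sum_jw_j\in V_{A_0}$ projects onto
  $M(B)$, and the pairs with $w\in L_0$ have codimension at most $\tau$ in
  it.  For such a pair each $w_j$ lies in $V_A$, so it is congruent modulo
  $V_{A_0}$ to the coordinate sum of some $v^j\in M(B_j)$.  Then
  $v-\sum_jv^j\in M(\emptyset)\subseteq M(B_1)$, and so
  $v\in\sum_jM(B_j)$.
\end{proof}

\begin{lemma}
  \label{lem:symmetric}
  In the setting of Lemma~\ref{lem:greedy}, suppose that $f$ is
  representable.  Then
  $$
  \max_S\lambda_f(S)\ge2-O(\epsilon^{1/6}),\qquad
  \E\lambda_f(R_{1/2})\le1+O(\sqrt\epsilon).
  $$
\end{lemma}

\begin{proof}
  The second bound follows from \eqref{eq:anti} with $s=1/2$.  For the
  first, let $m=\lceil\epsilon^{-1/6}\rceil$ and $s=1/(m+1)$.  Give each
  element an independent uniform label in $\{0,\dots,m\}$, and let $A_i$
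  and $B_i$ be the elements of $A$ and $\overline A$ with label $i$.  We
  take expectations in Lemma~\ref{lem:rank}.  The contributions of $\beta$
  cancel, since it is affine in each variable.  Thus
  Lemma~\ref{lem:greedy} gives
  \begin{align*}
    \E D(B_j)&=m\,e(1-s,s)-(m-1)e(1,s)-e(s,s)\le O(m\sqrt\epsilon),\\
    \E\tau&=m\,e(1,s)-e(1,1-s)\le O(m\sqrt\epsilon),\\
    \E D(B)&=m\,e(1-s,1-s)-(m-1)e(1,1-s)-e(s,1-s)\\
    &\ge-O(m\sqrt\epsilon)-e(s,1-s).
  \end{align*}
  Therefore $e(s,1-s)\ge-O(m^2\sqrt\epsilon)=-O(\epsilon^{1/6})$.  The
  complement of $R_{1-s,s}$ is distributed as $R_{s,1-s}$, so
  $$
  \E\lambda_f(R_{1-s,s})\ge2\beta(1-s,s)+e(1-s,s)+e(s,1-s)-4\epsilon
  \ge2-O(\epsilon^{1/6}).\qedhere
  $$
\end{proof}

\section{Finding a Graph in an Arrangement}
\label{sec:graph}

A uniformly random set achieves at least half the maximum of a nonnegative
symmetric submodular function \cite{FMV}.  In this section we show that if
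a connectivity function of an arrangement nearly attains this bound, then
the Hessian graph is nearly bipartite and its large cuts are good
solutions.

\begin{theorem}
  \label{thm:structure}
  Let $r$ be the rank function of an arrangement, let $A$ be a set with
  $\Lambda=\lambda(A)>0$, and suppose that
  $\E\lambda(R_{1/2})\le(1/2+\kappa)\Lambda$, where $\kappa>0$ is below a
  sufficiently small absolute constant.  Then, for some
  $\gamma=O(\kappa^{1/4})$, the graph $H=H(r)$ satisfies
  $$
  w(H)\le(1+\gamma)\Lambda,\qquad\cut_H(A)\ge(1-\gamma)\Lambda,\qquad
  \cut_H(S)\le\lambda(S)+\gamma\Lambda\quad\text{for all $S$}.
  $$
\end{theorem}

\subsection{A Monotone Decomposition}

We need the following special case of the scaling theory of subspace
arrangements \cite{Barthe,BCCT,DH,GGOW}.  A proof is in
Appendix~\ref{sec:scaling}.

\begin{lemma}
  \label{lem:scaling}
  Suppose that a finite family of subspaces $V_x$ of a complex space $W$
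  can be split into two subfamilies, each of which is a direct sum
  decomposition of $W$.  Then for every $\eta>0$ there is an inner product
  on $W$ for which the orthogonal projections $P_x$ onto $V_x$ satisfy
  $\|\sum_xP_x-2I\|\le\eta$.
\end{lemma}

The next lemma is the only place where we use the complex numbers.  The
number $k$ in it measures how far $A$ and $\overline A$ are from giving two
direct sum decompositions.

\begin{lemma}
  \label{lem:key}
  Given an arrangement and a set $A$, let $k=\sum_xd_x-2\lambda(A)$.  Then
  $k\ge\nu(A)+\nu(\overline A)$.  Moreover, there are a graph $K$ and
  nondecreasing functions $m_{xy}:2^{U-x}\to[0,K_{xy}]$, one for each
  ordered pair $x\ne y$, with the following properties.
  \begin{enumerate}
  \item[(i)] $\sum_{y\ne x}K_{xy}\le d_x$ for every $x$.
  \item[(ii)] $\cut_K(S)\le\lambda(S)+2k$ for every $S$.
  \item[(iii)] The function $u_x-\sum_{y\ne x}m_{xy}$ is nondecreasing and
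    takes values in $[0,k_x]$, where $\sum_xk_x\le k$.
  \item[(iv)] For every $S$,
    $$
    \sum_{x\in S,\,y\notin S}m_{xy}(S-x)\le
    2\sum_{x\in S}u_x(S-x)-4\nu(S)+4k .
    $$
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $k_0=\nu(A)+\nu(\overline A)$.  Expanding the definitions gives
  $$
  k=k_0+(r(U)-r(A))+(r(U)-r(\overline A))\ge k_0 .
  $$
  Choose a complement $N'$ of $N_A\oplus N_{\overline A}$ in $N_U$, and let
  $W=(\bigoplus_{x\in U}V_x)/N'$.  Then $\dim W=r(U)+k_0$.  Both
  $\bigoplus_{x\in A}V_x$ and $\bigoplus_{x\notin A}V_x$ embed in $W$, and
  their codimensions add up to $k$.  Choose a complement of each, and
  assign these two subspaces to two new elements.  This gives an
  arrangement in $W$ on a set $U^*\supset U$, to which
  Lemma~\ref{lem:scaling} applies.  Its rank function $r^*$ satisfies
  $r^*(S)\le r(S)+k_0$ for $S\subseteq U$.

  Take the inner product given by Lemma~\ref{lem:scaling}.  We prove the
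  claims up to errors that tend to zero with $\eta$, written $o(1)$.  This
  suffices, because the finitely many numbers $K_{xy}$ and $m_{xy}(T)$ are
  bounded and we can pass to a convergent subsequence.

  For $x\in U$ and $T\subseteq U-x$, form the intersection $V_x\cap V_T$ in
  the \emph{original} space.  It is a subspace of $V_x$, and so we can view
  it inside $W$.  Let $Q_{x,T}$ be the orthogonal projection onto it.  For
  $y\in U^*-x$ define
  $$
  K_{xy}=\tr(P_xP_y),\qquad m_{xy}(T)=\tr(Q_{x,T}P_y).
  $$
  Since $Q_{x,T}$ increases with $T$ and $0\preceq Q_{x,T}\preceq P_x$, the
  function $m_{xy}$ is nondecreasing with values in $[0,K_{xy}]$.  From
  $\sum_{y\in U^*-x}P_y=2I-P_x+o(1)$ we get
  $$
  \sum_{y\in U^*-x}K_{xy}=d_x+o(1),\qquad
  \sum_{y\in U^*-x}m_{xy}(T)=u_x(T)+o(1).
  $$
  The first identity gives (i).  The second gives (iii) with
  $k_x=\sum_{y\in U^*\setminus U}K_{xy}$.  Indeed, the first identity also
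  holds for the two new elements, whose dimensions add up to $k$.

  For (ii), write $P_S=\sum_{x\in S}P_x$.  Then
  $$
  \cut_K(S)\le\tr(P_SP_{U^*\setminus S})=\tr(P_S(2I-P_S))+o(1).
  $$
  The operator $P_S$ has $\dim W-r^*(S)$ zero eigenvalues.  It also has at
  least $\dim W-r^*(U^*\setminus S)$ eigenvalues equal to $2+o(1)$.  As
  $z(2-z)\le1$ for all real $z$, the trace is at most $o(1)$ plus
  $$
  r^*(S)+r^*(U^*\setminus S)-\dim W\le\lambda(S)+k_0+k\le\lambda(S)+2k .
  $$

  For (iv), give $E=\bigoplus_{x\in U^*}V_x$ the orthogonal sum of the
  inner products that the $V_x$ inherit from $W$.  Let $\sigma:E\to W$ add
  the coordinates.  Its adjoint is $\sigma^*w=(P_xw)_x$, so
  $\sigma\sigma^*=2I+o(1)$.  Hence $\Pi=I-\frac12\sigma^*\sigma$ is within
  $o(1)$ of the orthogonal projection onto $\ker\sigma$.  Let $\Theta$ be
  the orthogonal projection onto $N'\cap N_S\subseteq\ker\sigma$.  Then
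  $\Pi-\Theta$ is also within $o(1)$ of an orthogonal projection.

  Let $v\in E$ be a unit vector supported on a single coordinate $x\in S$.
  We have $\|\sigma v\|=1$, and so
  $$
  \|(\Pi-\Theta)v\|^2=\langle v,(\Pi-\Theta)v\rangle+o(1)
  =\tfrac12-\|\Theta v\|^2+o(1).
  $$
  For $y\notin S$, coordinate $y$ of $(\Pi-\Theta)v$ is $-\frac12P_yv_x$,
  because $v$ and $\Theta v$ are supported on $S$.  Therefore
  \begin{equation}
    \label{eq:leak}
    \sum_{y\notin S}\|P_yv_x\|^2\le2-4\|\Theta v\|^2+o(1).
  \end{equation}
  Sum \eqref{eq:leak} over orthonormal bases of the spaces
  $V_x\cap V_{S-x}$, for all $x\in S$.  The left side becomes the left side
  of (iv), and the number of vectors is $\sum_{x\in S}u_x(S-x)$.  Together
  the vectors form an orthonormal basis of a space containing $N_S$, since
  coordinate $x$ of a relation on $S$ lies in $V_x\cap V_{S-x}$.  So the
  terms $\|\Theta v\|^2$ add up to $\dim(N'\cap N_S)\ge\nu(S)-k$.
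\end{proof}

\subsection{Trimming}

Under the hypotheses of Theorem~\ref{thm:structure}, the number $k$ may
still be large.  For example, a small subspace may be contained in many of
the $V_x$.  We deal with this by fixing a few elements at random.

Let $G(p,q)=\E\lambda(R_{p,q})$.  The function $G-\Lambda\beta$ is concave
in each variable and vanishes at the four corners of the unit square, so it
is nonnegative.  At the center it is at most $\kappa\Lambda$.  Two
applications of Lemma~\ref{lem:concave}(a) give
\begin{equation}
  \label{eq:profile}
  0\le G(p,q)-\Lambda\beta(p,q)\le4\kappa\Lambda\qquad\text{for all $p,q$}.
\end{equation}
Fix a rational $t\in[\sqrt\kappa,2\sqrt\kappa]$, and write
$\hat p=t+(1-2t)p$.

\begin{lemma}
  \label{lem:trim}
  Under the hypotheses of Theorem~\ref{thm:structure}, there are $c>0$ and
  an arrangement, with rank function $r_1$, connectivity function
  $\lambda_1$ and relation dimensions $\nu_1$, such that the following hold
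  for $\Lambda_1=\Lambda/c$.
  \begin{enumerate}
  \item[(a)] $c\lambda_1\le\lambda$, and $cH^p(r_1)\le H^{\hat p}(r)$ on
    every edge.
  \item[(b)] $\lambda_1(A)=(1+O(t))\Lambda_1$ and
    $\sum_xr_1(\{x\})\le(2+O(t))\Lambda_1$.
  \item[(c)] $\E\nu_1(R_{p,q})=(pq+O(t))\Lambda_1$ for all $p,q$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put each element independently in $C$ with probability $t$, in $Z$ with
  probability $1-2t$, and in neither with probability $t$.  Let
  $\tilde r(S)=\E\,r(C\cup(S\cap Z))$.  Each outcome gives a representable
  function, by working modulo $V_C$.  So $\tilde r=cr_1+\ell$ for some
  arrangement, which we may take to be reduced.

  For (a), fix an outcome.  Split $C=C_1\cup C_2$ and $Z=Z_1\cup Z_2$ into
  their parts inside and outside $S$.  Submodularity gives
  $$
  r(C\cup Z_1)-r(C)\le r(C_1\cup Z_1)-r(C_1),\qquad
  r(C\cup Z_2)\le r(C_1)+r(C_2\cup Z_2).
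  $$
  Adding these shows that
  $$
  r(C\cup Z_1)+r(C\cup Z_2)-r(C)-r(C\cup Z)
  \le\dim(V_{C_1\cup Z_1}\cap V_{C_2\cup Z_2})
  \le\dim(V_S\cap V_{\overline S}).
  $$
  The left side has expectation $c\lambda_1(S)$, and the right side is
  $\lambda(S)$.  A second difference in $x,y$ vanishes unless both lie in
  $Z$, so $cH^p(r_1)=(1-2t)^2H^{\hat p}(r)$.

  For (b), the definition of $\tilde r$ and \eqref{eq:profile} give
  \begin{equation}
    \label{eq:trimprofile}
    c\,\E\lambda_1(R_{p,q})=G(\hat p,\hat q)-G(t,t)
    =(\beta(p,q)+O(t))\Lambda .
  \end{equation}
  Taking $(p,q)=(1,0)$ gives the first claim.  Let $L(p)=G(p,p)$, which is
  concave with $L(0)=0$.  Differentiating the first equality in
  \eqref{eq:trimprofile} along the diagonal at zero gives
  $$
  c\sum_x\lambda_1(\{x\})=(1-2t)L'(t)\le L(t)/t\le(2+4\kappa/t)\Lambda .
  $$
  This is the second claim, since the arrangement is reduced.

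  For (c), let $\bar\nu(p,q)=\E\nu_1(R_{p,q})$.  By (b) and the first claim
  of Lemma~\ref{lem:key}, both $\nu_1(A)$ and $\nu_1(\overline A)$ are
  $O(t)\Lambda_1$.  By \eqref{eq:nullity}, $\nu_1(U)=(1+O(t))\Lambda_1$.
  The function $\bar\nu$ is convex in each variable, so interpolating from
  the corners gives $\bar\nu(p,q)\le(pq+O(t))\Lambda_1$.  Apply this bound
  at $(1-p,1-q)$, and use \eqref{eq:nullity} and \eqref{eq:trimprofile}:
  $$
  \bar\nu(p,q)\ge\big(1-\beta(p,q)-(1-p)(1-q)-O(t)\big)\Lambda_1
  =(pq-O(t))\Lambda_1.\qedhere
  $$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

Apply Lemma~\ref{lem:key} to $A$ and the arrangement of
Lemma~\ref{lem:trim}.  Below, $d_x$, $u_x$, $k$, $K$ and $m_{xy}$ refer to
that arrangement, and sums over $x,y$ run over ordered pairs of distinct
elements.  Let $\theta=\sqrt t\,\Lambda_1$.  Lemma~\ref{lem:trim}(b) gives
$k=O(\theta)$.  By Lemma~\ref{lem:trim}(c), Lemma~\ref{lem:concave}(b) and
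\eqref{eq:derivs}, for $p,q\in[1/4,3/4]$ we have
\begin{equation}
  \label{eq:slopes}
  \sum_{x\in A}\E u_x(R_{p,q}-x)=q\Lambda_1+O(\theta),\qquad
  \sum_{x\notin A}\E u_x(R_{p,q}-x)=p\Lambda_1+O(\theta).
\end{equation}

\paragraph{The Hessian nearly dominates $K$.}
Fix $p\in[1/4,3/4]$.  With $T=R_p-x-y$, put
$$
\mu^-_{xy}(p)=\E m_{xy}(T),\qquad\mu^+_{xy}(p)=\E m_{xy}(T+y).
$$
Take the expectation of property (iv) over $S=R_p$.  By \eqref{eq:slopes}
and Lemma~\ref{lem:trim}(c), the right side is
$2p\cdot2p\Lambda_1-4p^2\Lambda_1+O(\theta)=O(\theta)$.  The left side is
$p(1-p)\sum\mu^-_{xy}(p)$.  Thus
\begin{equation}
  \label{eq:minus}
  \sum_{x,y}\mu^-_{xy}(p)=O(\theta).
\end{equation}
By (iii) and \eqref{eq:slopes},
$\sum_{x,y}(p\mu^+_{xy}+(1-p)\mu^-_{xy})\ge2p\Lambda_1-O(\theta)$.
Combining this with \eqref{eq:minus}, (i) and Lemma~\ref{lem:trim}(b) gives
\begin{equation}
  \label{eq:plus}
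  2\Lambda_1-O(\theta)\le\sum_{x,y}\mu^+_{xy}(p)\le\sum_{x,y}K_{xy}
  \le2\Lambda_1+O(\theta).
\end{equation}
In particular $w(K)=\Lambda_1+O(\theta)$.  Property (iii) writes $u_x$ as
$m_{xy}$ plus a nondecreasing function, so
$$
H^p_{xy}(r_1)=\E[u_x(T+y)-u_x(T)]\ge\mu^+_{xy}(p)-\mu^-_{xy}(p).
$$
Since $\mu^+_{xy}\le K_{xy}$, we conclude from \eqref{eq:minus} and
\eqref{eq:plus} that
\begin{equation}
  \label{eq:dominate}
  \sum_{x,y}\big(K_{xy}-H^p_{xy}(r_1)\big)_+
  \le\sum_{x,y}\big(K_{xy}-\mu^+_{xy}(p)+\mu^-_{xy}(p)\big)=O(\theta).
\end{equation}

\paragraph{The set $A$ cuts nearly all of $K$.}
Let $R=R_{1/4,1/2}$.  It can be coupled to be a subset of $R_{1/2}$, so
monotonicity gives
$\E m_{xy}(R-x)\le\Pr[y\in R]\,K_{xy}+\mu^-_{xy}(1/2)$.  Sum this over
$x\in A$ and all $y\ne x$.  By \eqref{eq:slopes}, (iii), \eqref{eq:minus}
and (i),
$$
\frac{\Lambda_1}2-O(\theta)
\le\frac14\sum_{x,y\in A}K_{xy}+\frac12\cut_K(A)
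\le\frac14\sum_{x\in A}d_x+\frac14\cut_K(A).
$$
We have $\sum_{x\notin A}d_x\ge\lambda_1(A)$, and hence
$\sum_{x\in A}d_x\le\lambda_1(A)+k=\Lambda_1+O(\theta)$.  Therefore
\begin{equation}
  \label{eq:bipartite}
  \cut_K(A)\ge\Lambda_1-O(\theta).
\end{equation}

\paragraph{Returning to the original arrangement.}
Note that $c\theta=O(\kappa^{1/4})\Lambda$.  Since $t$ is small, every point
of $[1/3,2/3]$ is $\hat p$ for some $p\in[1/4,3/4]$.  Using
Lemma~\ref{lem:trim}(a) and averaging \eqref{eq:dominate}, we get
$\sum_{x,y}(cK_{xy}-H_{xy})_+=O(\kappa^{1/4})\Lambda$.

It remains to see that $H$ has little weight beyond $cK$.  Let
$\rho(p)=\E r(R_p)$, so that $L(p)=G(p,p)=\rho(p)+\rho(1-p)-r(U)$.  By
\eqref{eq:derivs}, \eqref{eq:profile} and Lemma~\ref{lem:concave}(b),
$$
w(H)=\tfrac32\big(\rho'(\tfrac13)-\rho'(\tfrac23)\big)
=\tfrac32L'(\tfrac13)=(1+O(\sqrt\kappa))\Lambda .
$$
This is the first claim of the theorem.  It also gives
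$$
\|H-cK\|_1=w(H)-c\,w(K)+\sum_{x,y}(cK_{xy}-H_{xy})_+
=O(\kappa^{1/4})\Lambda .
$$
The second claim now follows from \eqref{eq:bipartite}.  The third follows
from property (ii) and $c\lambda_1\le\lambda$.\qed

\section{Approximation Bounds}
\label{sec:bounds}

\subsection{The Algorithm}

We use the guarantee of Goemans and Williamson \cite{GW} for nearly
bipartite graphs.  Given a graph $J$ and $\epsilon>0$, their algorithm
returns in polynomial time a random set $S$ such that, for every $A$,
\begin{equation}
  \label{eq:gw}
  \E\unc_J(S)\le\sqrt{\unc_J(A)\,w(J)}+\epsilon\,w(J).
\end{equation}
Indeed, an edge whose unit vectors have inner product $2z-1$ is left uncut
by a random hyperplane with probability
$\frac2\pi\arcsin\sqrt z\le\sqrt z$.  Cauchy--Schwarz then gives
\eqref{eq:gw}, where the last term allows for solving the semidefinite
program approximately.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
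  The algorithm is as follows.
  \begin{enumerate}
  \item For each pair $x,y$, estimate $H_{xy}(f)$ by the average $J_{xy}$
    of $\lceil n^4/\epsilon^2\rceil$ independent samples.
  \item Run the Goemans--Williamson algorithm on $J$ to get a set $S$.
  \item Return the better of $S$ and $\overline S$.
  \end{enumerate}
  The case $\OPT=0$ is trivial, so we scale to $\OPT=1$.  We may also
  assume that $\epsilon$ is below any given absolute constant.  Write
  $H=H(f)$.  Every sample lies in $[0,2]$, so $J$ is a graph and
  $\E\|J-H\|_1\le\epsilon$.

  Let $A$ maximize $\lambda_f$.  By Lemma~\ref{lem:symmetric},
  $2-O(\epsilon^{1/6})\le\lambda_f(A)\le2$ and
  $\E\lambda_f(R_{1/2})\le(1/2+O(\epsilon^{1/6}))\lambda_f(A)$.  If
  $f=cr+\ell$, then $\lambda_f=c\lambda_r$ and $H=cH(r)$.  So
  Theorem~\ref{thm:structure} applies to $H$ and $\lambda_f$, with
  $\gamma=O(\epsilon^{1/24})$.  In particular $w(H)=O(1)$ and
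  $\unc_H(A)\le4\gamma$.  By \eqref{eq:gw} and Cauchy--Schwarz,
  $$
  \E\unc_H(S)\le\sqrt{\E\unc_J(A)\cdot\E w(J)}+O(\epsilon)
  =O(\epsilon^{1/48}).
  $$
  Since $w(H)\ge\cut_H(A)\ge(1-\gamma)\lambda_f(A)$, we conclude that
  $$
  \E[f(S)+f(\overline S)]\ge\E\lambda_f(S)\ge\E\cut_H(S)-2\gamma
  \ge2-O(\epsilon^{1/48}).
  $$
  The better of the two sets achieves at least half of this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $\delta\in(0,1/4]$ so small that Theorem~\ref{thm:dichotomy} with
  $\epsilon=\delta$ guarantees a ratio of at least $3/4$.  Run both that
  algorithm and double greedy, and return the better set.  For every $f$,
  at least one of the two has expected value at least $(1/2+\delta)\OPT$.
\end{proof}

\subsection{The Lower Bound}

The hard functions of \cite{FMV} consist of a function of $|S|$ and a bonus
for correlating with a hidden set.  By Theorem~\ref{thm:main} they cannot
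all be representable.  We show that they become network functions when the
bonus is halved.  The indistinguishability argument is that of \cite{FMV}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  We may assume that $\epsilon\le1/3$.  Let $n$ be large and even, and let
  $\theta\in[\epsilon/2,\epsilon]$ be a multiple of $2/n$.  For a set $A$
  of size $n/2$, write $p=2|S\cap A|/n$ and $q=2|S\setminus A|/n$, and
  define
  $$
  f_A(S)=(p+q)(2-p-q)+\tfrac12(|p-q|-\theta)_+^2 .
  $$
  This function is symmetric, takes values in $[0,3/2]$, and has
  $f_A(A)\ge3/2-\theta$.

  The bonus is the squared distance from $(p,q)$ to the strip
  $|u-v|\le\theta$.  Hence
  $$
  f_A(S)=\beta(p,q)+\min_{|u-v|\le\theta}
  \big[(p-2pu+u^2)+(q-2qv+v^2)\big],
  $$
  and the minimum is attained with $u,v\in\{0,1/n,\dots,1\}$.  We encode
  $u$ and $v$ in unary, as in \cite{Ishikawa}.  Introduce bits
  $y_1\ge\dots\ge y_n$ and $z_1\ge\dots\ge z_n$, with
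  $u=\frac1n\sum y_i$ and $v=\frac1n\sum z_i$.  The condition
  $|u-v|\le\theta$ says that $y_{i+\theta n}\le z_i$ and
  $z_{i+\theta n}\le y_i$ for $1\le i\le n-\theta n$.  Each of these
  inequalities between bits is enforced by an arc of large weight.  Subject
  to them, $u^2=n^{-2}\sum_i(2i-1)y_i$ is modular, and likewise $v^2$.  Each
  of $\beta(p,q)$, $-2pu$ and $-2qv$ is a directed cut function plus a
  modular function.  So $f_A$ is a network function.

  Now choose $A$ uniformly at random.  For a fixed $S$, Hoeffding's bound
  for sampling without replacement gives
  $\Pr[|p-q|>\theta]\le2e^{-\theta^2n/4}$.  Outside this event $f_A(S)$
  equals $g(S)=(p+q)(2-p-q)$, which depends only on $|S|$ and is at most
  $1$.  Fix the coins of an algorithm that makes at most $Q$ queries, and
  run it on $g$.  Except with probability $2(Q+1)e^{-\theta^2n/4}$, the
  functions $f_A$ and $g$ agree on all its queries and on its output.  Its
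  expected value on $f_A$ is therefore at most $1+(Q+1)e^{-\theta^2n/4}$.  A
  ratio of $2/3+\epsilon$ requires at least
  $(2/3+\epsilon)(3/2-\theta)\ge1+\epsilon/2$.  Hence
  $Q+1\ge\frac\epsilon2e^{\epsilon^2n/16}$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:scaling}}
\label{sec:scaling}

We give the usual potential function argument.  Identify $W$ with
$\mathbb{C}^d$, let $m$ be the number of subspaces, and let the columns of
$L_x$ be a basis of $V_x$.  For an invertible matrix $g$ define
$$
\Psi(g)=\sum_x\log\det(L_x^*g^*gL_x)-2\log\det(g^*g).
$$
The matrices $L_x$ of one subfamily together form an invertible matrix
$L$.  By Fischer's inequality, the determinant of a positive definite
matrix is at most the product of the determinants of its diagonal blocks.
So the terms of this subfamily add up to at least
$\log\det(g^*g)+\log\det(L^*L)$.  Using this for both subfamilies shows
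that $\Psi$ is bounded below.

Let $P_x$ be the orthogonal projection onto $gV_x$, and let
$\Delta=\sum_xP_x-2I$.  Put $\alpha=1/(2m+8)$, so that
$\|\alpha\Delta\|\le1/2$, and replace $g$ by $(I-\alpha\Delta)g$.  The term
of $x$ changes by the logarithm of the determinant of the compression of
$(I-\alpha\Delta)^2$ to $gV_x$.  We have $\log\det M\le\tr(M-I)$ for
positive definite $M$, and $-\log(1-z)\le z+z^2$ for $|z|\le1/2$.  Hence
$\Psi$ increases by at most
$$
\tr\big((\Delta+2I)(-2\alpha\Delta+\alpha^2\Delta^2)\big)
+4\tr(\alpha\Delta+\alpha^2\Delta^2)
\le\big(-2\alpha+(m+4)\alpha^2\big)\tr\Delta^2\le-\alpha\tr\Delta^2 .
$$
If $\Psi(g)$ is within $\alpha\eta^2$ of its infimum, it follows that
$\tr\Delta^2\le\eta^2$.  The inner product $\langle gv,gw\rangle$ then has
the required property.\qed

\end{document}
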